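\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Corollary]{corollary}
\declaretheorem[name=Application]{application}
\declaretheorem[name=Lemma, parent=section]{lemma}
\declaretheorem[name=Claim, parent=section]{claim}
\declaretheorem[name=Definition, parent=section, style=definition]{definition}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\preq}{\preccurlyeq}
\newcommand{\prof}{(\preq_1,\ldots,\preq_n)}
\newcommand{\ve}{\vec{e}}
\newcommand{\vh}{\vec{h}}
\newcommand{\qp}{(\vec{q},\vec{p})}

\title{On Truthful, Non-bossy, and Neutral Mechanisms:\\
A Short Proof of the Serial-Quota Characterization}
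\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic mechanisms that allocate indivisible goods, without money, to agents with strict preferences over bundles. Babaioff and Manaker Morag proved that the truthful, non-bossy, and neutral mechanisms are exactly the serial-quota mechanisms. Their theorem holds on every permutations-closed class of strict monotone preferences that contains the lexicographic ones, and it allows goods to remain unallocated. Its proof goes through Pareto-efficiency, a Control Lemma, an induction on the number of agents, and a reduction that adds a dummy agent. Is this machinery needed?

We give a short, self-contained proof of the full theorem that uses none of it. The proof consists of three applications of one standard observation about an agent who changes her report. It also shows that neutrality is needed only at profiles in which all agents report the same lexicographic preference.
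\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question in mechanism design without money is which rules for dividing indivisible goods make honest reporting a dominant strategy. One family of such rules is easy to describe. Line the agents up in advance, fix a quota for each, and let each in turn take her favorite bundle of that size from what is left. These are the \emph{serial-quota mechanisms}. Besides being truthful, they are \emph{non-bossy} (a change of report that leaves an agent's own bundle intact leaves every bundle intact) and \emph{neutral} (the labels of the goods play no role).

The early characterizations of this family assumed some form of efficiency \cite{Papai2000,Hatfield,HL}. Babaioff and Manaker Morag \cite{BM} showed that the three properties above suffice, and deduced strong limits on the fairness of mechanisms that have them. Their proof has four stages. The first treats lexicographic preferences when all goods must be allocated, by way of trading cycles and Pareto-efficiency. The second proves a Control Lemma, which identifies a first picker under general preferences. The third removes that picker and applies induction to an induced mechanism. The fourth handles unallocated goods by adding a dummy agent.

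Chernulich and Yenmez \cite{CY} recently obtained a counterpart of the first stage by a different route, through picking sequences. In their result agents rank single goods and all goods are allocated, so it does not address the other three stages. This leaves the following question:

\medskip
\emph{Is there a direct proof that covers general preferences over bundles, as well as unallocated goods?}

\subsection{Our Main Result: A Short Proof of the Characterization}

We give such a proof. The statement is the main theorem of \cite{BM}, with no added assumption.

\begin{restatable}[Babaioff and Manaker Morag]{theorem}{mainthm}\label{thm:main}
Let $\PP$ be a permutations-closed class of strict monotone preferences over the subsets of a finite set $\MM$ of goods, and suppose that $\PP$ contains every lexicographic preference. A deterministic allocation mechanism for $n$ agents with preferences in $\PP$, which may leave goods unallocated, is truthful, non-bossy, and neutral if and only if it is a serial-quota mechanism.
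\end{restatable}

\paragraph{Proof outline.}
The only tool is the following observation (Lemma~\ref{lem:switch}). If one agent switches her report and the allocation changes, then her old and new reports rank her old and new bundles in opposite ways. We move between profiles by switching the agents one at a time, and we do so three times.
\begin{enumerate}
\item Starting from a common ordering of the goods, all agents move one good down. This shows that at such a profile the bundles are intervals and the unallocated goods come last. The intervals define a serial-quota mechanism $g$ (Lemma~\ref{lem:identical}).
\item Starting from a common ordering that lists the bundles chosen by $g$, the agents switch to their true preferences. This shows that the mechanism can differ from $g$ only if some agent is not lexicographic and can obtain more than her quota (Lemma~\ref{lem:compare}).
\item Starting from any profile, each agent switches to a lexicographic preference that puts her own bundle first. Nothing changes, so by the second step nobody ever exceeds her quota. The second step now gives the theorem.
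\end{enumerate}

\subsection{Implications of Our Proof}

The proof uses less than the theorem assumes. The class need not be permutations-closed, different agents may have different classes, and neutrality is required only where all agents report the same lexicographic preference (Corollary~\ref{cor:weak}). The version for cardinal valuations follows in a few lines (Application~\ref{app:cardinal}). It is from that version that \cite{BM} derive their negative results for the maximin share and for envy-freeness up to one good.

\subsubsection{Technical Contributions}

Two arguments account for the simplification.

\paragraph{Rotating an Interval of Goods}
Moving one good down a common ordering is the same as renaming an interval of goods cyclically. By neutrality the allocation rotates with the goods. For suitable intervals, truthfulness and non-bossiness force it to stay as it was. Both can happen only if no bundle splits the interval. This replaces the trading cycles, the Pareto-efficiency step, and the case analysis of consecutive allocations in \cite{BM}. The same rotation handles unallocated goods, so no dummy agent is needed.

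\paragraph{One Comparison, Used Twice}
In \cite{BM} the comparison with a common ordering is made only for lexicographic profiles. We make it for an arbitrary profile and record how it could fail: an agent would have to be non-lexicographic, and she would have to obtain too many goods. The first condition settles the lexicographic profiles, and these in turn rule out the second condition. This replaces the Control Lemma, the induced mechanisms, and the induction on the number of agents.

\subsection{Related Work}\label{sec:related}

Our proof relies on no outside result, but several of its ideas come from earlier work.

\subsubsection{Serial Mechanisms for Indivisible Goods}

Svensson \cite{Svensson} proved that when each agent receives one good, the truthful, non-bossy, and neutral mechanisms are the serial dictatorships. For bundles, characterizations under efficiency are due to P\'apai \cite{Papai2000,Papai2001}, Hatfield \cite{Hatfield}, and Hosseini and Larson \cite{HL}. Our Lemma~\ref{lem:switch} is the usual step in proving that truthful and non-bossy mechanisms are monotone; see \cite{Svensson,Papai2001,Hatfield}. The plan of studying identical preferences first, and then comparing a given profile with a common ordering built from its serial outcome, goes back to Svensson and is also followed in \cite{Hatfield,HL,BM}.

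To our knowledge, the only earlier proof of Theorem~\ref{thm:main} in full generality is that of \cite{BM}, whose Control Lemma extends a two-agent lemma of Amanatidis et al.\ \cite{ABCM}. The statement of our Lemma~\ref{lem:identical} appears in \cite{BM} for mechanisms that allocate all goods, with a different proof adapted from Hatfield. We keep two of their ideas. One is to use neutrality to force a permutation to fix the allocation, which they apply to trading cycles. The other is to fix the sizes of the bundles by letting each agent rank her own bundle first, which is our third step.

\subsubsection{Picking Sequences}

Chernulich and Yenmez \cite{CY} study rules that receive rankings of single goods and allocate all goods. They show that neutrality and an object-wise form of Maskin monotonicity characterize the rules given by a fixed picking sequence, which they read off a profile where all agents agree. From this they deduce that the neutral, strategy-proof, and non-bossy rules in their model are the serial-quota rules. Our observation about moving one good down, in the proof of Lemma~\ref{lem:identical}, is a monotonicity property of the same kind. We do not characterize picking sequences or analyze their manipulations, since the rotation gives the intervals directly.

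\section{The Ordinal Model}\label{sec:model}

We use the model of \cite{BM}. There is a set $\MM$ of $m$ goods and a set $\NN=\{1,\ldots,n\}$ of agents.

\subsection{Preferences}

A \emph{preference} $\preq$ is a complete and transitive relation on the subsets of $\MM$. We write $T\preq S$ if $S$ is at least as good as $T$, and $T\prec S$ if it is strictly better. A preference is \emph{strict} if no two distinct sets are tied, and \emph{monotone} if $T\subseteq S$ implies $T\preq S$. All preferences below are strict and monotone, so $T\subsetneq S$ implies $T\prec S$.

For a permutation $\pi$ of $\MM$, the preference $\preq^{\pi}$ is defined by $\pi(T)\preq^{\pi}\pi(S)\iff T\preq S$. A class of preferences is \emph{permutations-closed} if it contains $\preq^{\pi}$ for every $\pi$ whenever it contains $\preq$.

\begin{definition}[Lexicographic preferences]
Let $\ve=(e_1,\ldots,e_m)$ be an ordering of $\MM$. The \emph{deciding good} of two distinct sets is the first good in $\ve$ that lies in exactly one of them. The \emph{lexicographic preference} $\preq_{\ve}$ strictly prefers the set that contains the deciding good.
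\end{definition}

Permuting $\preq_{\ve}$ by $\pi$ gives the lexicographic preference of $\pi(\ve)=(\pi(e_1),\ldots,\pi(e_m))$.

\begin{claim}\label{claim:prefix}
Let $W\subseteq\MM$, and let $S$ consist of the first $k$ goods of $W$ in the ordering $\ve$. If $T\subseteq W$ and $S\prec_{\ve}T$, then $S\subsetneq T$.
\end{claim}

\begin{proof}
The deciding good lies in $T\setminus S\subseteq W\setminus S$, so it comes after every good of $S$. The two sets agree on all earlier goods, hence $S\subsetneq T$.
\end{proof}

\subsection{Mechanisms}

An \emph{allocation} is a tuple $A=(A_1,\ldots,A_n)$ of disjoint subsets of $\MM$, called \emph{bundles}. Their union need not be $\MM$. We write $\pi(A)=(\pi(A_1),\ldots,\pi(A_n))$. An \emph{allocation mechanism} $f$ on a class $\PP$ maps each \emph{profile} $\prof\in\PP^n$ to an allocation, in which agent $i$ gets the bundle $f_i\prof$.

\begin{definition}
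A mechanism $f$ has each of the following properties if the stated condition holds for all profiles, all agents $i$, all $\preq'_i\in\PP$, and all permutations $\pi$ of $\MM$.
\begin{itemize}
\item \emph{Truthful:} $f_i(\preq'_i,\preq_{-i})\preq_i f_i(\preq_i,\preq_{-i})$.
\item \emph{Non-bossy:} if $f_i(\preq'_i,\preq_{-i})=f_i(\preq_i,\preq_{-i})$, then $f(\preq'_i,\preq_{-i})=f(\preq_i,\preq_{-i})$.
\item \emph{Neutral:} $f(\preq_1^{\pi},\ldots,\preq_n^{\pi})=\pi(f\prof)$.
\end{itemize}
\end{definition}

We abbreviate the allocation at an \emph{identical lexicographic profile} by $f[\ve\,]=f(\preq_{\ve},\ldots,\preq_{\ve})$. For these profiles, neutrality says that
\begin{equation}\label{eq:neutral}
f[\pi(\ve)]=\pi(f[\ve\,])\qquad\text{for every ordering $\ve$ and permutation $\pi$.}
\end{equation}

\subsection{Serial-Quota Mechanisms}

For $W\subseteq\MM$ and $0\le k\le|W|$, an agent's \emph{$k$-demand from $W$} is her most preferred subset of $W$ with at most $k$ goods. By strictness and monotonicity, it is unique and has exactly $k$ goods. By Claim~\ref{claim:prefix}, the $k$-demand of a lexicographic agent consists of the first $k$ goods of $W$ in her ordering.

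\begin{definition}
Let $\vec p=(p_1,\ldots,p_n)$ be an ordering of the agents, and let $\vec q=(q_1,\ldots,q_n)$ be non-negative integers with sum at most $m$. The \emph{$\qp$-serial-quota mechanism} gives agent $p_i$, for $i=1,\ldots,n$ in turn, her $q_i$-demand from the goods not given to $p_1,\ldots,p_{i-1}$.\footnote{In \cite{BM} the agents with quota zero are placed last, in order of index. Their position does not affect the mechanism.}
\end{definition}

\section{A Characterization for Strict Ordinal Preferences}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Fix a class $\PP$ as in the theorem. In the three lemmas, $f$ is a truthful, non-bossy, and neutral allocation mechanism on $\PP$.

\subsection{Switching One Report}

\begin{lemma}[Switch Lemma]\label{lem:switch}
Suppose that one agent switches her report from $\preq$ to $\preq'$, the other reports stay fixed, and the allocation changes. If $S$ is her bundle before the switch and $T$ is her bundle after it, then $T\prec S$ and $S\prec' T$.
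\end{lemma}

\begin{proof}
Non-bossiness gives $S\neq T$. Truthfulness at the two profiles gives $T\preq S$ and $S\preq' T$. Both comparisons are strict because the preferences are strict.
\end{proof}

\subsection{Identical Lexicographic Profiles}

We first find the order of the agents and their quotas.

\begin{lemma}\label{lem:identical}
There is a pair $\qp$ such that, for every ordering $\ve$, the allocation $f[\ve\,]$ gives the first $q_1$ goods of $\ve$ to $p_1$, the next $q_2$ goods to $p_2$, and so on, and leaves the remaining goods unallocated.
\end{lemma}

\begin{proof}
Fix $\ve$ and let $A=f[\ve\,]$. Take positions $k<\ell$ such that either
\begin{center}
(a) $e_k$ and $e_\ell$ lie in the same bundle $A_i$, \qquad or \qquad (b) $e_k$ is unallocated.
\end{center}
Let $\pi$ be the cycle $e_k\mapsto e_{k+1}\mapsto\cdots\mapsto e_\ell\mapsto e_k$. The ordering $\vh=\pi(\ve)$ is obtained from $\ve$ by moving the good $x=e_k$ down to position $\ell$. By \eqref{eq:neutral}, $f[\vh]=\pi(A)$. We show that $\pi(A)=A$.

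If an agent switches from $\preq_{\ve}$ to $\preq_{\vh}$ and the allocation changes, then she \emph{loses} $x$. Indeed, by Lemma~\ref{lem:switch} her old and new bundles satisfy $T\prec_{\ve}S$ and $S\prec_{\vh}T$. A deciding good under $\ve$ other than $x$ would still be the deciding good under $\vh$, since no good moves ahead of it. So the deciding good under $\ve$ is $x$, and $x\in S\setminus T$.

Now start with all agents reporting $\preq_{\ve}$ and switch them to $\preq_{\vh}$ one at a time, with agent $i$ last in case (a). The agents who do not hold $x$ in $A$ cannot lose it, so their switches leave the allocation at $A$. In case (b) these are all the agents. In case (a) the last switch ends at $\pi(A)$, where agent $i$ holds $\pi(e_\ell)=x$, so it changes nothing either. Hence $\pi(A)=A$.

A bundle that is invariant under $\pi$ contains all of $e_k,\ldots,e_\ell$ or none of them. Case (a) therefore shows that every bundle is an interval of $\ve$. Case (b) shows that every good after an unallocated good is unallocated. List the agents as $p_1,\ldots,p_n$ in the order of their intervals, with the empty-handed agents last, and put $q_j=|A_{p_j}|$. This pair works for $\ve$. By \eqref{eq:neutral} it works for every ordering.
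\end{proof}

\subsection{Arbitrary Profiles}

Renumber the agents so that $p_i=i$, and let $g$ be the serial-quota mechanism of the pair found in Lemma~\ref{lem:identical}. The next lemma describes the only way in which $f$ could differ from $g$.

\begin{lemma}\label{lem:compare}
If $f\prof\neq g\prof$, then some agent $i$ satisfies both of the following:
\begin{enumerate}
\item[\textup{(i)}] her preference $\preq_i$ is not lexicographic;
\item[\textup{(ii)}] there is a profile at which $f$ gives her more than $q_i$ goods.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=g\prof$. Let $\ve$ list the goods of $B_1$, then those of $B_2$, and so on, with the unallocated goods last. Since $|B_j|=q_j$ for all $j$, Lemma~\ref{lem:identical} gives $f[\ve\,]=B$.

Start with all agents reporting $\preq_{\ve}$ and switch each agent $j$ to $\preq_j$, one at a time. The final allocation is not $B$, so there is a first switch that changes the allocation. Say it is made by agent $i$, whose bundle changes from $B_i$ to $T$. By Lemma~\ref{lem:switch},
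\[
T\prec_{\ve}B_i\qquad\text{and}\qquad B_i\prec_i T.
\]
By the first comparison, the deciding good under $\ve$ lies in $B_i\setminus T$. Thus $B_i\not\subseteq T$. Moreover, $T$ contains no good of $B_1\cup\cdots\cup B_{i-1}$, because such a good would lie in $T\setminus B_i$ and precede the deciding good. So $T$ is a subset of $W=\MM\setminus(B_1\cup\cdots\cup B_{i-1})$.

Recall that $B_i$ is the $q_i$-demand of $\preq_i$ from $W$. The second comparison therefore forces $|T|>q_i$, which is (ii). If $\preq_i$ were lexicographic, $B_i$ would consist of her first $q_i$ goods in $W$, and Claim~\ref{claim:prefix} would give $B_i\subsetneq T$. This contradicts $B_i\not\subseteq T$ and proves (i).
\end{proof}

\subsection{Main Characterization Result}

\mainthm*

\begin{proof}
Let $f$ be truthful, non-bossy, and neutral, and let $g$ be as above. By part (i) of Lemma~\ref{lem:compare}, $f$ and $g$ agree whenever all agents report lexicographic preferences.

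Take any profile and let $A=f\prof$. One at a time, switch each agent $i$ to a lexicographic preference $\preq'_i$ whose ordering begins with the goods of $A_i$. No switch changes the allocation. Otherwise, consider the first one that does. By Lemma~\ref{lem:switch}, the switching agent $i$ gets a bundle $T$ with $T\prec_i A_i$ and $A_i\prec'_i T$. The second comparison gives $A_i\subsetneq T$, by Claim~\ref{claim:prefix} with $W=\MM$, and then the first contradicts monotonicity. Hence
\[
A=f(\preq'_1,\ldots,\preq'_n)=g(\preq'_1,\ldots,\preq'_n),
\]
and so $|A_i|=q_i$ for every $i$. As the profile was arbitrary, part (ii) of Lemma~\ref{lem:compare} never holds. Therefore $f=g$ at every profile.

Conversely, consider a serial-quota mechanism. An agent's report does not affect the set from which she picks, and a true report gets her the best subset of it within her quota. So the mechanism is truthful. Her report does not affect earlier agents, and it affects later agents only through the bundle she takes. So the mechanism is non-bossy. Finally, the $k$-demand of $\preq^{\pi}$ from $\pi(W)$ is the image under $\pi$ of the $k$-demand of $\preq$ from $W$. Applying this to each pick in turn gives neutrality.
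\end{proof}

The proof gives slightly more than the theorem states.

\begin{corollary}\label{cor:weak}
For each agent $i$, let $\PP_i$ be any class of strict monotone preferences that contains every lexicographic preference. Every truthful and non-bossy allocation mechanism on $\PP_1\times\cdots\times\PP_n$ that satisfies \eqref{eq:neutral} is a serial-quota mechanism.
\end{corollary}

\begin{proof}
In the argument above, an agent only ever reports a lexicographic preference or her preference in the given profile. Neutrality is used only through \eqref{eq:neutral}.
\end{proof}

\section{Implications for Cardinal Preferences (Valuation Functions)}\label{sec:cardinal}

We finish with the passage from preferences to valuations, which follows \cite{BM}. A \emph{valuation} $v:2^{\MM}\to\mathbb{R}_{\ge0}$ induces the preference $\preq_v$ given by $T\preq_v S\iff v(T)\le v(S)$. It is called strict or monotone if $\preq_v$ is. Its permutation by $\pi$ is $v^{\pi}(S)=v(\pi^{-1}(S))$. A \emph{cardinal} mechanism receives valuations as reports. The three properties are defined as in Section~\ref{sec:model}, with each agent comparing bundles by her induced preference.

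\begin{application}[\cite{BM}]\label{app:cardinal}
Let $\VV$ be a permutations-closed class of strict monotone valuations that induces every lexicographic preference. A cardinal allocation mechanism on $\VV$ is truthful, non-bossy, and neutral if and only if it applies a fixed serial-quota mechanism to the induced preferences.
\end{application}

\begin{proof}
Suppose that the mechanism has the three properties. The proof of Lemma~\ref{lem:switch} applies word for word to a switch between two valuations. Its conclusion is impossible if they induce the same preference, so such a switch never changes the allocation. The mechanism therefore depends only on the induced preferences, and it defines an ordinal mechanism on $\{\preq_v : v\in\VV\}$, which is truthful and non-bossy. Since $v^{\pi}$ induces $(\preq_v)^{\pi}$, this class is permutations-closed and the ordinal mechanism is neutral. Theorem~\ref{thm:main} now applies. Conversely, a serial-quota mechanism applied to the induced preferences inherits all three properties from its ordinal version.
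\end{proof}

\begin{thebibliography}{9}

\bibitem{ABCM}
G.~Amanatidis, G.~Birmpas, G.~Christodoulou, and E.~Markakis.
Truthful allocation mechanisms without payments: Characterization and implications on fairness.
In \emph{Proceedings of the ACM Conference on Economics and Computation (EC)}, 2017. arXiv:1705.10706.

\bibitem{BM}
M.~Babaioff and N.~Manaker Morag.
On truthful mechanisms without Pareto-efficiency: Characterizations and fairness.
arXiv:2411.11131, 2024.

\bibitem{CY}
A.~Chernulich and M.~B. Yenmez.
Who picks first? Compensatory fairness when equal division is impossible.
arXiv:2611.09685, 2026.

\bibitem{Hatfield}
J.~W. Hatfield.
Strategy-proof, efficient, and nonbossy quota allocations.
\emph{Social Choice and Welfare}, 33(3):505--515, 2009.

\bibitem{HL}
H.~Hosseini and K.~Larson.
Strategyproof quota mechanisms for multiple assignment problems.
arXiv:1507.07064, 2015.

\bibitem{Papai2000}
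S.~P\'apai.
Strategyproof multiple assignment using quotas.
\emph{Review of Economic Design}, 5(1):91--105, 2000.

\bibitem{Papai2001}
S.~P\'apai.
Strategyproof and nonbossy multiple assignments.
\emph{Journal of Public Economic Theory}, 3(3):257--271, 2001.

\bibitem{Svensson}
L.-G. Svensson.
Strategy-proof allocation of indivisible goods.
\emph{Social Choice and Welfare}, 16(4):557--567, 1999.

\end{thebibliography}

\end{document}
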